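\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\A}{\mathsf{A}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Approximate subgroups and rapid decay]{Approximate subgroups and the rapid decay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study to what extent convolution norms on a discrete group are determined by the sizes of product sets. For length functions of at most exponential growth and finite asymptotic Assouad--Nagata dimension, we prove that large approximate subgroups are the only obstruction to subexponential decay. Neither hypothesis can be omitted. We also show that Sapir's rapid expansion property does not imply rapid decay: the free group of infinite rank carries proper length functions with a linear expansion bound and arbitrarily bad decay. For word lengths, the polynomial version of this implication remains open.
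\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group with a proper length function $\ell$, and write $B_r=\{g:\ell(g)\le r\}$. The \emph{decay function} $\D(r)$ is the least constant such that
$$\|f*\xi\|_2\le \D(r)\|f\|_2\|\xi\|_2\qquad\text{for all } f\in\ell^2(B_r),\ \xi\in\ell^2(\Gamma).$$
The pair $(\Gamma,\ell)$ has \emph{rapid decay} if $\D$ is polynomially bounded, and \emph{subexponential decay} if $\log\D(r)=o(r)$. Rapid decay originates with Haagerup \cite{haagerup} and Jolissaint \cite{jolissaint}, and is a main ingredient in Lafforgue's work on the Baum--Connes conjecture \cite{lafforgue}; see \cite{chatterji} for a survey. Weaker rates of decay have recently come into use \cite{kpt}, notably in the work of Ma--Tiwari--Yu on that conjecture for cocompact lattices \cite{mty}.

The standard obstructions to rapid decay concern cardinalities. Jolissaint showed that it fails if some amenable subgroup has superpolynomial growth with respect to $\ell$. More generally, Sapir \cite{sapir} observed that rapid decay implies \emph{rapid expansion}: for some polynomial $P$,
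\begin{equation}\label{RE}
|AX|\ge \frac{|A|\,|X|}{P(r)}\qquad\text{for all } A\subseteq B_r \text{ and all finite } X\subseteq\Gamma .
\end{equation}
He used this to construct a group without rapid decay and without amenable subgroups of superpolynomial growth. To our knowledge it has been open whether \eqref{RE} implies rapid decay, that is, whether counting product sets detects every obstruction.

In this paper we show that the answer is negative for general length functions. On the exponential scale, and under two geometric hypotheses, we show that it is positive in a strong form: growth of triple products by any fixed power already forces subexponential decay.

\subsection{Approximate subgroups and the decay function}

The two hypotheses are the following. Distances refer to the metric $d(x,y)=\ell(x^{-1}y)$.
\begin{itemize}
\item[(G)] There is $b>0$ such that $|B_r|\le e^{br}$ for all $r\ge1$.
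\item[(N)] There are $n,c$ such that, for every $r\ge1$, the group $\Gamma$ has a cover by sets of diameter at most $cr$ with each ball of radius $r$ meeting at most $n+1$ members.
\end{itemize}
Condition (G) holds for every word length. Condition (N) says that the asymptotic Assouad--Nagata dimension is finite. It holds, for example, for hyperbolic groups and for discrete isometry groups of symmetric spaces of noncompact type with the orbit metric \cite{ls}. Both conditions pass to subgroups with the restricted length.

Let $\A(r,K)$ be the largest cardinality of a symmetric set $A\subseteq B_r$ with $|A^3|\le K|A|$. Such sets are approximate subgroups, up to standard equivalences \cite{tao}. Our main result says that they determine the decay function, up to a linear change of scale and a subexponential error.

\begin{thm1}\label{main}
Assume that $(\Gamma,\ell)$ satisfies {\rm (G)} and {\rm (N)}. There is a constant $C$, depending only on $b,c,n$, such that for all $r\ge C$ and $K=\exp(Cr/\log\log r)$,
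$$K^{-1}\A(r,K)\le \D(r)^2\le K\,\A(Cr,K).$$
\end{thm1}

The lower bound is elementary. The upper bound is proved in Section \ref{secinverse} as a consequence of Theorem \ref{inverse}, an inverse theorem valid in every group. The idea is to compress a convolution operator to a finite set $T$ and to count closed paths in $T$. If the operator norm is much larger than the $\ell^2$-norm, then a typical closed path lies in many translates of $T$. Intersecting $T$ with such a translate either shrinks it at little cost in norm or changes its size very little. After boundedly many steps we reach a set that is almost invariant under many translations, and these translations give the approximate subgroup.

\begin{cor1}\label{equiv}
Assume {\rm (G)} and {\rm (N)}, and let $1<p\le2$. The following are equivalent.
\begin{enumerate}
\item $(\Gamma,\ell)$ has subexponential decay.
\item $\|f*\xi\|_p\le e^{o(r)}\|f\|_p\|\xi\|_p$, uniformly over $f\in\ell^p(B_r)$ and $\xi\in\ell^p(\Gamma)$.
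\item $|AX|\ge e^{-o(r)}|A||X|$, uniformly over $A\subseteq B_r$ and finite $X\subseteq\Gamma$.
\item For every $\sigma>0$ there is $\eta>0$ such that, for all large $r$, every symmetric $A\subseteq B_r$ with $|A|\ge e^{\sigma r}$ satisfies $|A^3|\ge|A|^{1+\eta}$.
\end{enumerate}
\end{cor1}

\begin{remark}
Condition (2) is the subexponential form of the Banach rapid decay property of Liao--Yu \cite{ly}. The corollary shows that, under (G) and (N), it does not depend on $p$. The implication (4)$\Rightarrow$(3) is purely combinatorial: any power growth of product sets improves to essentially maximal growth.
\end{remark}

\begin{remark}
Two ingredients are borrowed. The passage from (N) to a compression is a form of operator norm localization \cite{ctwy}. The passage from almost invariant sets to small tripling follows the proof of the asymmetric Balog--Szemer\'edi--Gowers theorem of Tao--Vu \cite[Chapter 2]{tv}. The new step is Section \ref{secpaths}, which produces almost invariant sets from a convolution norm that may be far below the $\ell^1$-norm.
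\end{remark}

\subsection{Rapid expansion without rapid decay}

Our second result shows that, for general length functions, the sizes of product sets give no control on the decay function.

\begin{thm1}\label{counter}
Let $(M_j)_{j\ge1}$ be any sequence of integers $M_j\ge3$. The free group of countably infinite rank has a proper length function satisfying {\rm (N)} such that
$$|AX|\ge\frac{|A|\,|X|}{2r+2}\qquad\text{for all } A\subseteq B_r \text{ and all finite } X,$$
while $\D(2j)^2\ge 1+M_j/2$ for all $j$. In particular, rapid expansion implies neither rapid decay nor subexponential decay.
\end{thm1}

We prove Theorem \ref{counter} in Section \ref{seccounter}. The group acts freely on a tree, and the length counts how often a geodesic visits a single orbit of vertices. The expansion estimate involves one orbit only, whereas the operator norm receives a contribution from every vertex of the geodesic.

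\begin{remark}
For rapidly growing $M_j$, Theorem \ref{counter} shows that (G) cannot be omitted from Corollary \ref{equiv}. The group $\Z\wr\Z$ shows that (N) cannot be omitted; see Subsection \ref{wreath}.
\end{remark}

\begin{remark}
We do not decide whether rapid expansion implies rapid decay for word lengths on finitely generated groups. The counterexamples in Theorem \ref{counter} have superexponential growth, and the error term in Theorem \ref{main} is too large to detect polynomial bounds.
\end{remark}

\section{Background and notations}

A length function is a symmetric, subadditive function $\ell:\Gamma\to[0,\infty)$ with $\ell(1)=0$. It is proper if its balls are finite. A set $A$ is symmetric if $A=A^{-1}$, and $A^k$ denotes the $k$-fold product set.

\subsection{Convolution operators and their compressions}

For a finitely supported $f\ne0$, let $\|f\|_*$ be its norm in the reduced group $C^*$-algebra, and put
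$$\rho(f)=\|f\|_*/\|f\|_2 .$$
Thus $\D(r)$ is the maximum of $\rho(f)$ over $f$ supported in $B_r$. Call $f$ \emph{admissible} if it is nonzero, finitely supported, nonnegative and satisfies $f(g)=f(g^{-1})$. Replacing $f$ by $g\mapsto|f(g)|+|f(g^{-1})|$ does not decrease $\|f\|_*$ and at most doubles $\|f\|_2$. Hence
\begin{equation}\label{symm}
\text{there is an admissible $f$ supported in $B_r$ with } \rho(f)\ge\D(r)/2 .
\end{equation}

Fix an admissible $f$, and let $F$ be the operator on $\ell^2(\Gamma)$ with matrix $f(x^{-1}y)$. It is self-adjoint, commutes with left translations, and has norm $\|f\|_*$. For a finite set $S\subseteq\Gamma$, let $F_S$ be its compression to $\ell^2(S)$. For even $k\ge2$, put
$$\lambda(S)=\|F_S\|,\qquad Z_k(S)=\tr F_S^k=\sum_{x_1,\dots,x_k\in S}\ \prod_{i=1}^k f(x_i^{-1}x_{i+1}),$$
where $x_{k+1}=x_1$. Both quantities are zero for the empty set. They are increasing in $S$ and invariant under left translation of $S$. Since $F_S$ has real eigenvalues and $k$ is even,
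\begin{equation}\label{trace}
\lambda(S)^k\le Z_k(S)\le|S|\,\lambda(S)^k .
\end{equation}

\subsection{Localization}

Hypothesis (N) is used only through the next lemma.

\begin{lemma}\label{local}
Assume {\rm (N)} and let $r\ge1$. If $f$ is admissible and supported in $B_r$, then $\|f\|_*\le(n+1)\,\lambda(B_{(c+1)r})$.
\end{lemma}

\begin{proof}
Take a cover as in (N), and replace each member by the union of the balls of radius $r$ centered in it. Call the new cover $\mathcal U$. Each point lies in at most $n+1$ members of $\mathcal U$. Any two points at distance at most $r$ lie in a common member. Each member is contained in a left translate of $B_{(c+1)r}$. So, for nonnegative $\xi,\zeta\in\ell^2(\Gamma)$,
\begin{align*}
\langle F\xi,\zeta\rangle&\le\sum_{U\in\mathcal U}\langle F(1_U\xi),1_U\zeta\rangle\le\lambda(B_{(c+1)r})\sum_{U\in\mathcal U}\|1_U\xi\|_2\|1_U\zeta\|_2\\
&\le(n+1)\,\lambda(B_{(c+1)r})\,\|\xi\|_2\|\zeta\|_2 .
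\end{align*}
As $F$ has nonnegative entries, this bounds its norm.
\end{proof}

\subsection{Approximate subgroups}

A finite set $H$ is a \emph{$K$-approximate subgroup} if it is symmetric, contains $1$, and $H^2$ is covered by at most $K$ left translates of $H$. In that case $|H^6|\le K^5|H|$. The \emph{energy} $E(A)$ of a finite set is the number of $(a,b,a',b')\in A\times A\times A\times A$ with $ab=a'b'$. We use Tao's noncommutative Balog--Szemer\'edi--Gowers theorem in the following form.

\begin{thm}[{\cite[Section 5]{tao}}]\label{bsg}
There is an absolute constant $C_1\ge1$ with the following property. If $K\ge2$ and $A$ is a nonempty finite subset of a group with $E(A)\ge|A|^3/K$, then there are a $K^{C_1}$-approximate subgroup $H$ and an element $x$ such that
$$|H|\le K^{C_1}|A|\quad\text{and}\quad|A\cap xH|\ge K^{-C_1}|A| .$$
\end{thm}

For a nonempty finite set $T$ and $0<\alpha\le1$, we write
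$$\Sym_\alpha(T)=\{h\in\Gamma:|T\cap hT|\ge\alpha|T|\}.$$
This set is symmetric, contains $1$, and is contained in $TT^{-1}$.

\section{Closed paths and almost invariant sets}\label{secpaths}

In this section $\Gamma$ is any discrete group and $f$ is admissible. We first show that a large value of $\rho(f)$ forces many closed paths into the intersections $T\cap hT$.

\begin{lemma}\label{second}
For every finite $T\subseteq\Gamma$ and every even $k\ge2$,
$$\sum_{h\in\Gamma}Z_k(T\cap hT)\ \ge\ \frac{\rho(f)^2}{\|f\|_*^{k}}\,Z_k(T)^2 .$$
\end{lemma}

\begin{proof}
Consider the tuples $\gamma=(x_1,\dots,x_k)$ in $\Gamma$ with $x_1=1$. Give $\gamma$ the weight $w(\gamma)=\prod_{i}f(x_i^{-1}x_{i+1})$, where $x_{k+1}=x_1$. The total weight is
\begin{equation}\label{total}
\sum_\gamma w(\gamma)=\langle F^k\delta_1,\delta_1\rangle\le\|f\|_*^{k-2}\|F\delta_1\|_2^2=\frac{\|f\|_*^k}{\rho(f)^2}.
\end{equation}
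Let $\nu(\gamma)$ be the number of $g\in\Gamma$ such that all entries of $g\gamma$ lie in $T$. Every $k$-tuple in $T$ is uniquely of the form $g\gamma$, so
$$\sum_\gamma w(\gamma)\nu(\gamma)=Z_k(T).$$
The number $\nu(\gamma)^2$ counts pairs $(g,g')$ such that $g\gamma$ and $g'\gamma$ lie in $T$. With $h=gg'^{-1}$, these are the pairs $(g,h)$ such that $g\gamma$ lies in $T\cap hT$. Therefore
$$\sum_\gamma w(\gamma)\nu(\gamma)^2=\sum_hZ_k(T\cap hT).$$
The lemma follows from the Cauchy--Schwarz inequality and \eqref{total}.
\end{proof}

We next pass to a subset for which only large intersections matter in this sum. Each step of the construction loses a little norm. We compensate by using much shorter paths in the following step.

\begin{prop}\label{almost}
Let $S\subseteq\Gamma$ have cardinality $N<\infty$, and suppose that $\lambda(S)\ge\|f\|_*/L$ for some $L\ge1$. Let $m\ge2$ be an integer and put $\alpha=N^{-1/m}$. Then there is a nonempty $T\subseteq S$ with
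$$|\Sym_\alpha(T)|\ \ge\ \frac{\rho(f)^2}{2\,L^{2(4m)^m}N^{1/m}} .$$
\end{prop}

\begin{proof}
For $0\le j\le m$, put $k_j=2(4m)^{m-j}$ and $\delta_j=3\sum_{i=0}^{j-1}1/k_i$. Summing a geometric series gives
\begin{equation}\label{kd}
k_j\delta_j\le\frac{3}{4m-1}\le\frac1m .
\end{equation}
Starting from $S_0=S$, we construct nonempty sets $S_0\supseteq S_1\supseteq\cdots$ with
\begin{equation}\label{induct}
\lambda(S_j)\ge L^{-1}N^{-\delta_j}\|f\|_* .
\end{equation}
Given $S_j$ with $j<m$, suppose that some $h\in\Gamma$ satisfies
\begin{equation}\label{cut}
|S_j\cap hS_j|<\alpha|S_j|\quad\text{and}\quad Z_{k_j}(S_j\cap hS_j)>N^{-2}Z_{k_j}(S_j).
\end{equation}
Then put $S_{j+1}=S_j\cap hS_j$. This set is nonempty by the second inequality, and \eqref{trace} gives
$$N\lambda(S_{j+1})^{k_j}\ge Z_{k_j}(S_{j+1})>N^{-2}\lambda(S_j)^{k_j}.$$
Hence \eqref{induct} holds for $j+1$. If no $h$ satisfies \eqref{cut}, we stop.

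The construction stops at some $j<m$, since otherwise $1\le|S_m|<\alpha^mN=1$. Put $T=S_j$ and $k=k_j$. There are at most $N^2$ elements $h$ with $T\cap hT\ne\emptyset$. Each such $h\notin\Sym_\alpha(T)$ has $Z_k(T\cap hT)\le N^{-2}Z_k(T)$, because \eqref{cut} fails. Each $h\in\Sym_\alpha(T)$ has $Z_k(T\cap hT)\le Z_k(T)$. Thus
$$\sum_hZ_k(T\cap hT)\le\big(|\Sym_\alpha(T)|+1\big)Z_k(T)\le2\,|\Sym_\alpha(T)|\,Z_k(T).$$
Comparing with Lemma \ref{second}, and using \eqref{trace}, \eqref{induct} and \eqref{kd}, we obtain
$$2\,|\Sym_\alpha(T)|\ge\rho(f)^2\,\frac{Z_k(T)}{\|f\|_*^k}\ge\rho(f)^2L^{-k}N^{-1/m}.$$
Since $k\le2(4m)^m$, the proof is complete.
\end{proof}

\section{An inverse theorem for convolution norms}\label{secinverse}

\subsection{From almost invariance to small tripling}

For an integer $J\ge1$, put $\kappa_J=(4J2^J)^{J2^J}$.

\begin{thm}\label{inverse}
There is an absolute constant $C_0$ with the following property. Let $f$ be an admissible function on a discrete group. Let $S$ be a set of cardinality $N<\infty$ with $\lambda(S)\ge\|f\|_*/L$, where $L\ge1$. For an integer $J\ge1$, put
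$$K=\big((2L)^{\kappa_J}N^{1/J}\big)^{C_0}.$$
Then there is a symmetric set $Q\subseteq(SS^{-1})^2$ such that
$$|Q|\ge\rho(f)^2/K\quad\text{and}\quad|Q^3|\le K|Q| .$$
\end{thm}

\begin{proof}
Apply Proposition \ref{almost} with $m=J2^J$. We obtain $T\subseteq S$ and $\alpha=N^{-1/m}$ with
\begin{equation}\label{symbig}
|\Sym_\alpha(T)|\ge\frac{\rho(f)^2}{2L^{2\kappa_J}N^{1/J}} .
\end{equation}
Put $\alpha_i=2(\alpha/2)^{2^i}$, so that $\alpha_0=\alpha$ and $\alpha_{i+1}=\alpha_i^2/2$. The sets $A_i=\Sym_{\alpha_i}(T)$ increase with $i$, and $1\le|A_i|\le N^2$. Hence there is $i<J$ with
$$|A_{i+1}|\le N^{2/J}|A_i| .$$

Write $A=A_i$. The function $\sum_{a\in A}1_{aT}$ has sum at least $\alpha_i|A||T|$ over $T$. By the Cauchy--Schwarz inequality,
$$\sum_{a,b\in A}|aT\cap bT|\ge\alpha_i^2|A|^2|T| .$$
Each term is at most $|T|$, and the terms smaller than $\alpha_{i+1}|T|$ contribute at most $\frac12\alpha_i^2|A|^2|T|$ in total. So at least $\alpha_{i+1}|A|^2$ pairs $(a,b)\in A\times A$ satisfy $a^{-1}b\in A_{i+1}$. Since $A$ is symmetric, a second application of the Cauchy--Schwarz inequality gives
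$$E(A)\ge\frac{\alpha_{i+1}^2|A|^4}{|A_{i+1}|}\ge\frac{|A|^3}{K_0},\qquad K_0:=N^{2/J}(2/\alpha)^{2^{J+1}}=2^{2^{J+1}}N^{4/J}.$$

Let $H$ and $x$ be given by Theorem \ref{bsg} with parameter $K_0$, and put
$$Q=(A\cap xH)^{-1}(A\cap xH).$$
This set is symmetric, and $Q\subseteq A^2\cap H^2\subseteq(SS^{-1})^2$. Moreover,
$$|Q|\ge K_0^{-C_1}|A|\ge K_0^{-C_1}|\Sym_\alpha(T)|,\qquad|Q^3|\le|H^6|\le K_0^{5C_1}|H|\le K_0^{7C_1}|Q| .$$
The theorem follows from \eqref{symbig} and $2^{J+1}\le\kappa_J$.
\end{proof}

\subsection{The decay function}

We can now prove the first two results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\subseteq B_r$ be symmetric and nonempty, with $|A^3|\le K|A|$. Then $|A^2|\le K|A|$, so
$$|A|^2=\|1_A*1_A\|_1\le|A^2|^{1/2}\|1_A*1_A\|_2\le(K|A|)^{1/2}\,\D(r)\,|A| .$$
This proves the lower bound.

For the upper bound, choose $f$ as in \eqref{symm}. By Lemma \ref{local} and (G), Theorem \ref{inverse} applies with
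$$S=B_{(c+1)r},\qquad L=n+1,\qquad N\le e^{b(c+1)r}.$$
Take $J=\lfloor\frac13\log\log r\rfloor$. For large $r$ we have $J2^J\le\sqrt{\log r}$, and therefore $\kappa_J\le\sqrt r$. The constant $K$ in Theorem \ref{inverse} is then $\exp(O(r/\log\log r))$, and the set $Q$ lies in $B_{4(c+1)r}$. Since $\D(r)^2\le4\rho(f)^2$ and $\A$ is nondecreasing in both arguments, the upper bound holds for a suitable $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
The implication (1)$\Rightarrow$(2) follows by bilinear interpolation with $\|f*\xi\|_1\le\|f\|_1\|\xi\|_1$. If (2) holds, H\"older's inequality gives
$$|A||X|=\|1_A*1_X\|_1\le|AX|^{1-1/p}\,e^{o(r)}(|A||X|)^{1/p},$$
which is (3). If (3) holds, then $|A^3|\ge|A^2|\ge e^{-o(r)}|A|^2$, so (4) holds with $\eta=1/2$.

Finally, suppose that (1) fails, so that $\D(r)\ge e^{\tau r}$ for some $\tau>0$ and arbitrarily large $r$. For these $r$, Theorem \ref{main} gives symmetric sets $A\subseteq B_{Cr}$ with
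$$|A|\ge e^{\tau r}\quad\text{and}\quad|A^3|\le e^{o(r)}|A|=|A|^{1+o(1)}.$$
Thus (4) fails for $\sigma=\tau/C$.
\end{proof}

\section{Rapid expansion without rapid decay}\label{seccounter}

This section contains the proof of Theorem \ref{counter}.

\subsection{The length function}

Let $\mathcal N_j$ be the graph obtained from an oriented cycle with $M_j$ vertices by replacing each edge with two parallel edges. Let $\mathcal G$ be the wedge of the graphs $\mathcal N_j$, $j\ge1$, at a common vertex $v_0$. Give $v_0$ the weight $c_{v_0}=1$, and give every other vertex $v$ of $\mathcal N_j$ the weight $c_v=j$. The group $\Gamma=\pi_1(\mathcal G,v_0)$ is free of countably infinite rank. It acts freely on the universal covering tree $\mathcal T$. Fix a vertex $o$ of $\mathcal T$ over $v_0$.

For vertices $x,y$ of $\mathcal T$ and a vertex $v$ of $\mathcal G$, let $N_v(x,y)$ be the number of pairs consisting of an edge of the segment $[x,y]$ and an endpoint of that edge lying over $v$. Put
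$$d_{\mathcal T}(x,y)=\max_vc_vN_v(x,y),\qquad\ell(g)=d_{\mathcal T}(o,go).$$
Since $[x,z]\subseteq[x,y]\cup[y,z]$, this is a $\Gamma$-invariant metric on the vertices, and $\ell$ is a length function. The metric is \emph{monotone}: passing to a subsegment does not increase it. A reduced loop with $\ell\le r$ stays in the graphs $\mathcal N_j$ with $j\le r$ and visits each vertex a bounded number of times. So $\ell$ is proper.

If $[x,y]$ contains $s$ vertices over $v$, then $N_v(x,y)\ge2s-2$. Hence
\begin{equation}\label{visits}
|[x,y]\cap\Gamma p|\le\tfrac12d_{\mathcal T}(x,y)+1\qquad\text{for every vertex $p$ of $\mathcal T$.}
\end{equation}

\subsection{Expansion}

We limit cancellation by passing to a median. Reductions of this kind are familiar from product theorems in free groups \cite{razborov}.

\begin{lemma}
For $A\subseteq B_r$ and finite $X\subseteq\Gamma$, we have $|AX|\ge|A||X|/(2r+2)$.
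\end{lemma}

\begin{proof}
By taking inverses, it suffices to prove the bound for $|XA|$. We may assume that $A$ is nonempty. In the subtree spanned by $Ao$, choose a vertex $p$ minimizing the sum of the combinatorial distances to the points of $Ao$. Each component of $\mathcal T\setminus\{p\}$ contains at most half of $Ao$, since otherwise a step into that component would decrease the sum. The vertex $p$ lies on $[o,a_0o]$ for some $a_0\in A$. By monotonicity,
\begin{equation}\label{near}
d_{\mathcal T}(p,ao)\le2r\qquad\text{for all }a\in A .
\end{equation}

Call $(x,a)\in X\times A$ \emph{good} if $xp\in[o,xao]$. For fixed $x$, a pair is good unless $xao$ and $o$ lie in the same component of $\mathcal T\setminus\{xp\}$. That component contains at most half of $xAo$. So there are at least $|X||A|/2$ good pairs.

Fix $g\in XA$. A good pair $(x,a)$ with $xa=g$ is determined by the vertex $xp$, because the action is free. All these vertices lie on $[o,go]$, and by \eqref{near} they are within distance $2r$ of $go$. Applying \eqref{visits} to the segment from the farthest one to $go$ shows that there are at most $r+1$ of them. The lemma follows.
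\end{proof}

\subsection{Decay and dimension}

The following count is the one behind the sharpness of the strong Haagerup inequality for positive words \cite{ks}.

\begin{lemma}
For every $j\ge1$, we have $\D(2j)^2\ge1+M_j/2$.
\end{lemma}

\begin{proof}
Write $M=M_j$. Let $W$ be the set of the $2^M$ loops that go once around $\mathcal N_j$ in the positive direction. Each has length $\ell=2j$. We compute $1_{W^{-1}}*1_W$.

The identity occurs $2^M$ times as a product $w^{-1}w'$. If $w$ and $w'$ agree on exactly their first $M-s$ edges, where $1\le s\le M$, then $w^{-1}w'$ is represented by the reduced loop $u^{-1}u'$. Here $u,u'$ are the terminal segments with $s$ edges, and their first edges differ. There are $2^{2s-1}$ such pairs $(u,u')$, and each occurs $2^{M-s}$ times. Therefore
$$\|1_{W^{-1}}*1_W\|_2^2=4^M+\sum_{s=1}^M4^{M-s}\,2^{2s-1}=\Big(1+\frac M2\Big)|W|^2 .$$
The left hand side is at most $\D(2j)^2|W|^2$.
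\end{proof}

\begin{lemma}
The length function $\ell$ satisfies {\rm (N)}.
\end{lemma}

\begin{proof}
It suffices to construct the covers on the vertex set of $\mathcal T$. Fix $r\ge1$ and delete all edges whose endpoints are at distance greater than $r$. By monotonicity, distinct components of the resulting forest are at distance greater than $r$. So we may treat each component separately.

Choose a root in the component and mark it. Moving away from the root, mark a vertex if its distance to the nearest marked strict ancestor exceeds $r$. An unmarked vertex is then within $r$ of its nearest marked ancestor. A marked vertex other than the root is within $2r$ of its nearest marked strict ancestor.

Let $t(x)$ be the second to last marked vertex on the path from the root to $x$, or the root if that path has only one marked vertex. Then $d_{\mathcal T}(x,t(x))\le3r$, so the fibers of $t$ have diameter at most $6r$.

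Suppose that $d_{\mathcal T}(x,y)\le r$, and let $z$ be the last common ancestor of $x$ and $y$. By monotonicity, each of $[z,x]$ and $[z,y]$ contains at most one marked vertex. Hence $t(y)$ is among the last two marked vertices on the path from the root to $z$. It is therefore among the last three on the path from the root to $x$. So a ball of radius $r$ meets at most three fibers.
\end{proof}

These three lemmas prove Theorem \ref{counter}. Taking $M_j\ge e^{j^2}$ gives a length function with rapid expansion and without subexponential decay.

\section{Examples}

We give two examples. The first shows how condition (4) of Corollary \ref{equiv} can be checked, and the second shows that hypothesis (N) is needed.

\subsection{Cocompact lattices}

Let $\Gamma$ be a torsion-free cocompact lattice in a connected linear semisimple Lie group with symmetric space $Y$, and put $\ell(g)=d(o,go)$ for a point $o\in Y$. Volume comparison gives (G), and (N) holds by \cite{ls}. There is $\delta>0$ such that every nontrivial element moves every point of $Y$ by at least $\delta$.

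A nilpotent subgroup $\Lambda\le\Gamma$ preserves a flat, by the solvable subgroup and flat torus theorems \cite[Chapter II.7]{bh}. Projecting $o$ to this flat and comparing Euclidean volumes gives
$$|\Lambda\cap B_r|\le(1+2r/\delta)^{\dim Y}.$$
Breuillard--Green--Tao \cite{bgt} proved that a finite symmetric set $A\subseteq GL_d(\C)$ with $|A^3|\le K|A|$, $K\ge2$, is covered by $K^{C_d}$ left cosets of a nilpotent subgroup. For $A\subseteq B_r$, this yields
$$|A|\le K^{C_d}(1+4r/\delta)^{\dim Y}.$$
So condition (4) holds, and $\Gamma$ has subexponential decay. We claim no novelty for this conclusion; compare \cite{mty}.

\subsection{The wreath product $\Z\wr\Z$}\label{wreath}

Give $\Gamma=\Z\wr\Z$ its standard word length. Since $\Gamma$ is amenable, $\|1_{B_r}\|_*=|B_r|$. So $\D(r)^2\ge|B_r|$ grows exponentially, and conditions (1) and (3) fail. We show that condition (4) nevertheless holds.

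Let $r$ be an integer, and let $A\subseteq B_r$ be symmetric with $|A|\ge e^{\sigma r}$ and $|A^3|=K|A|$. Ruzsa's triangle inequality gives $|A^{k+1}||A|\le|A^k||A^3|$ for $k\ge2$. Hence $|A^k|\le K^{k-2}|A|$ for $k\ge3$.

Some coset of the base group $\bigoplus_\Z\Z$ contains at least $|A|/(2r+1)$ elements of $A$. Translating this part of $A$ by the inverse of one of its elements gives a set $V\subseteq A^2$ in the base group, with $|V|\ge|A|/(2r+1)$. Its elements are vectors supported in $[-2r,2r]$ with $\ell^1$-norm at most $2r$.

Let $q\ge2$ be an integer, and let $R$ be the number of residue classes modulo $q$ that meet $V$. The translates of $q\cdot V=\{qv:v\in V\}$ by representatives of these classes are disjoint. Therefore
$$R\,|V|\le|V+q\cdot V|\le|A^{2q+2}|\le K^{2q}|A| .$$
Two elements of $V$ in the same class differ by $q$ times a vector of $\ell^1$-norm at most $s=\lfloor4r/q\rfloor$. So each class contains at most $2^s\binom{4r+1+s}{s}$ elements of $V$. If $q$ is large in terms of $\sigma$, this is at most $e^{\sigma r/2}$ for all large $r$. It follows that
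$$|A|\le(2r+1)\,R\,e^{\sigma r/2}\le(2r+1)^2K^{2q}|A|^{1/2}.$$
Thus $K\ge|A|^{1/(6q)}$ for large $r$, which is condition (4).

\end{document}
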